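# The Tempered Fourier Transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chromatic Fourier transform of Barthel, Carmeli, Schlank and Yanovski is a duality at a single chromatic height. We show that it is the local form of a duality that holds across heights, with no completion or localization. Given an oriented $\mathbf P$-divisible group of height $n$ over any commutative ring spectrum, we identify the tempered homology of a $\pi$-finite spectrum with the tempered cohomology of its $n$-shifted Brown–Comenetz dual, after a faithful cyclotomic extension. We develop this in three directions. First, the transchromatic character maps turn the transform into Atiyah duality on a torus, which describes the higher cyclotomic extensions at all lower heights. Second, we categorify it to a symmetric monoidal equivalence between $\infty$-categories of tempered local systems. Third, for $\mathbb Z$-modules it exists canonically and integrally over $KU$ and $\mathrm{TMF}$.

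## 1 Introduction

### Background & overview

The representation ring of a finite abelian group $H$ is the group ring of its Pontryagin dual $H^*$. Equivalently, the $H$-equivariant $K$-theory of a point is $KU[H^*]$. This integral statement has two familiar localizations. Over the complex numbers, characters identify the representation ring with the functions on $H$, and one obtains the discrete Fourier transform. If $H$ is a $p$-group and one completes at $p$, the Atiyah–Segal theorem gives $KU_p[H^*]\simeq KU_p^{BH}$.

The second isomorphism has an analogue at every height. Let $I$ be the $p$-local Brown–Comenetz spectrum, and put $I^{(n)}M=\tau_{\ge0}\hom(M,\Sigma^nI)$.

**Theorem 1.1** ([HL, Corollary 5.3.26] for $\mathbb Z$-modules; [BCSY, Theorem 7.8]). *For a connective $\pi$-finite $p$-local spectrum $M$, there is a natural isomorphism $E_n[M]\simeq E_n^{I^{(n)}M}$ of $K(n)$-local commutative $E_n$-algebras.*

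The shift in this theorem is the chromatic height. It therefore has no direct analogue over a ring such as $KU$ or $\mathrm{TMF}$, where several heights occur. Yet the representation ring shows that the transforms at heights $0$ and $1$ come from a single integral statement. In this paper we prove the corresponding statement in general.

Our setting is Lurie's tempered cohomology [Lur19]. Let $A$ be a commutative ring spectrum and $\mathbf G$ an oriented $\mathbf P$-divisible group over $A$, of height $n$ at $p$. To a $\pi$-finite space $X$, Lurie attaches a commutative $A$-algebra $A_{\mathbf G}^X$, whose $A$-linear dual we denote by $A_{\mathbf G}[X]$. This includes equivariant $K$-theory, equivariant elliptic cohomology, and the cohomology $E_n^X$. The height of the formal group of $A$ may vary from point to point, while the height of $\mathbf G$ does not. It is the latter that governs the duality.

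**Theorem A** (3.9). *There is a faithful commutative $A$-algebra $S$ and an isomorphism of commutative $S$-algebras*
$$\mathfrak F\colon S_{\mathbf G}[M]\xrightarrow{\ \sim\ }S_{\mathbf G}^{\,I^{(n)}M},$$
*natural in the connective $\pi$-finite $p$-local spectrum $M$. For $\mathbb Z/p^r$-modules $M$, one may take $S$ to be finite étale over $A$, with Galois group $(\mathbb Z/p^r)^\times$.*

For Eilenberg–MacLane spaces, the homotopy groups of both sides were computed by Lurie in terms of alternating pairings on $\mathbf G$ [Lur19, Theorem 4.4.16]. We use the projectivity assertion of that theorem as an input.

### Characters and the torus

Where the formal group has height $t$, the remaining height $d=n-t$ of $\mathbf G$ is étale. The character theory of Hopkins–Kuhn–Ravenel, Stapleton and Lurie [HKR, Sta, Lur19] converts this étale part into maps from a $d$-dimensional torus. Its interaction with higher semiadditivity is studied in [BM, Rag]. We show that Atiyah duality on this torus supplies the difference between the shifts $n$ and $t$.

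As in [BCSY], a transform for modules over a ring spectrum $\mathfrak R$ depends on an $\mathfrak R$-orientation. These are classified by a cyclotomic extension $A[\omega_{\mathfrak R}]$.

**Theorem B** (3.5, 3.8, 3.10). *Let $B$ be a $K(t)$-local $A$-algebra over which $\mathbf G$ splits, and let $\mathfrak R'=\tau_{\geq 0}\hom(T^{n-t}_+,\mathfrak R)$. Over $B$, the tempered $\mathfrak R$-cyclotomic extension and Fourier transform become the $\mathfrak R'$-cyclotomic extension and Fourier transform of height $t$. If $t=0$, $\mathfrak R$ is $\pi$-finite, and $B$ contains the $p$-power roots of unity, then $B\otimes_AA[\omega_{\mathfrak R}]$ is the algebra of functions on the set of fundamental classes of $T^n$ in $\mathfrak R$-homology.*

For $A=E_n$, this computes the characters of the spherical cyclotomic extension, for which no explicit description is given in [BCSY, §7.2]. At height $0$, the resulting pairing is the one underlying electric–magnetic duality of finite homotopy field theories; see [FT].

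### Categorification

Lurie also defines an $\infty$-category $\mathrm{LocSys}_{\mathbf G}(X)$ of tempered local systems. In [BCSY], the transform is categorified by means of affineness. That route is not available here: tempered local systems on $BC_p$ are in general not determined by their global sections. Instead we construct a kernel and prove orthogonality relations for it.

**Theorem C** (4.7). *Suppose that $A$ has a $\mathbb Z/p^r$-orientation, and let $M$ be a connective, $(n+1)$-truncated, $\pi$-finite $\mathbb Z/p^r$-module. There is a symmetric monoidal equivalence*
$$\mathrm{LocSys}_{\mathbf G}(M)_{\mathrm{conv}}\xrightarrow{\ \sim\ }\mathrm{LocSys}_{\mathbf G}(I^{(n+1)}M)_{\mathrm{ptw}}$$
*from the convolution product to the pointwise product.*

At height $1$, with $M=\Sigma H$, this is an integral counterpart of Treumann's duality [Tre].

### $K$-theory and modular forms

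In the two basic examples, no extension of scalars is needed.

**Theorem D** (5.2). *Let $(E,n)$ be $(KU,1)$ or $(\mathrm{TMF},2)$. For every connective $\pi$-finite $\mathbb Z$-module $M$, there is a canonical isomorphism of commutative $E$-algebras $E_{\mathbf G}[M]\simeq E_{\mathbf G}^{\,\Omega^{\infty-n}M^*}$.*

For $\mathrm{TMF}$, the orientation comes from the Weil pairing, in keeping with the picture of $2$-equivariance in [Lur09].

**Remark 1.2.** These results have three limits. The monochromatic theory of [BCSY] is an input and is not reproved. Tempered cohomology is a complex oriented theory, so we obtain nothing about the telescopic questions of [BCSY, §7.3]. Finally, we prove Theorem C only for $\mathbb Z/p^r$-modules.

### Organization

In Section 2, we recall tempered cohomology, introduce the charts on which we test isomorphisms, and give a universal property for tempered group algebras. In Section 3, we construct the transform and prove Theorems A and B. Section 4 contains the categorification, and Section 5 treats $KU$ and $\mathrm{TMF}$.

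### Notation and conventions

1. We fix $A$, $\mathbf G$ and a prime $p$. We assume that $\mathbf G$ has constant height $n_\ell$ at each prime $\ell$, and write $n=n_p$. The ring $A$ need not be $p$-local.
2. A connective spectrum and its underlying space have the same name. For a connective spectrum $N$ and a space $Z$, we put $N^Z=\tau_{\ge0}\hom(Z_+,N)$.
3. We write $\mathcal S_p$ for the $\infty$-category of $\pi$-finite spaces whose homotopy groups are $p$-groups, and $T^d$ for the $d$-dimensional torus.
4. The letter $\mathfrak R$ denotes a connective commutative ring spectrum such that $\pi_0\mathfrak R$ is local with residue field $\mathbb F_p$, and each $\pi_i\mathfrak R$ is a finitely generated $\mathbb Z_{(p)}$-module. Examples are $\mathbb Z/p^r$, $\mathbb Z_{(p)}$ and $\mathbb S_{(p)}$.

## 2 Tempered Cohomology and Charts

In this section, we record the results of [Lur19] that we need and use them to define tempered group algebras.

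### 2.1 Charts

#### Recollections

The functor $X\mapsto A_{\mathbf G}^X$ on $\pi$-finite spaces has the following properties.

- **(T1)** The $A$-module $A_{\mathbf G}^X$ is perfect. For every commutative $A$-algebra $S$, we have $S\otimes_AA_{\mathbf G}^X\simeq S_{\mathbf G}^X$. Moreover, $A_{\mathbf G}^X\otimes_AA_{\mathbf G}^Y\simeq A_{\mathbf G}^{X\times Y}$ [Lur19, §4.7].
- **(T2)** For $X=B^k(\mathbb Z/p^r)$, the $A$-module $A_{\mathbf G}^X$ is projective of rank $p^{r\binom nk}$ [Lur19, Theorem 4.4.16].

**Definition 2.1.** A *chart* is a commutative $A$-algebra $B$ which is either rational or $K(s)$-local at some prime $\ell$, together with a splitting $\mathbf G_B\simeq\mathbf G^\circ\oplus\underline\Lambda$. Here $\underline\Lambda$ is constant, and $\mathbf G^\circ$ is zero in the first case and the Quillen $\ell$-divisible group in the second.

The *height* of the chart is $t=s$ if $\ell=p$, and $t=0$ otherwise. We put $d=n-t$ and fix an isomorphism $\Lambda_{(p)}\cong(\mathbb Q_p/\mathbb Z_p)^d$. We write $\mathcal C_B$ for the $\infty$-category of local $B$-modules, and $B\widehat\otimes(-)\colon\mathrm{Mod}_A\to\mathcal C_B$ for localized extension of scalars.

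The character isomorphism takes the following form.

- **(T3)** For a chart $B$ and a $\pi$-finite space $X$, there is a natural isomorphism of commutative algebras $B_{\mathbf G}^X\simeq B^{LX}$. Here $LX$ is the formal loop space with respect to $\Lambda$. The functor $L$ preserves $\pi$-finite spaces and finite limits, and $LX=\mathrm{Map}(T^d,X)$ for $X\in\mathcal S_p$ [Lur19, §§3.4, 4.2, 4.3].

For a connective spectrum $N$, we accordingly write $LN=N^{T^d}$.

The $\infty$-category $\mathcal C_B$ is stable and $\infty$-semiadditive, of height $t$ at $p$. We write $B[Y]$ for the homology of $Y$ computed in $\mathcal C_B$. We use two facts about it.

- **(C1)** For $Y\in\mathcal S_p$, the object $B[Y]$ is dualizable with dual $B^Y$, and $B[Y]\simeq B[\tau_{\le t}Y]$ [CSY21, §3.2].
- **(C2)** The $\infty$-category $\mathcal C_B$ is virtually $(\mathbb Z_{(p)},t)$-orientable. That is, it contains a faithful commutative algebra with a $\mathbb Z_{(p)}$-orientation of height $t$, in the sense of [BCSY, Definition 4.1]. For $t\ge1$, this follows from [BCSY, Corollary 7.4]. For $t=0$, the prime $p$ is invertible in $B$, and one adjoins the $p$-power roots of unity.

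#### Detection

Call a chart of height $t$ *oriented* if $\mathcal C_B$ itself has a $\mathbb Z_{(p)}$-orientation of height $t$.

**Lemma 2.2.** *An $A$-module $P$ vanishes if $B\widehat\otimes P=0$ for every oriented chart $B$.*

*Proof.* A commutative algebra in $\mathcal C_B$ is again a chart. By (C2), the hypothesis therefore holds for all charts.

Let $A'$ be the rationalization of $A$ (the case $s=0$), or its $K(s)$-localization at a prime $\ell$. Over $A'$, the group $\mathbf G$ is an extension of an étale $\mathbf P$-divisible group by $\mathbf G^\circ$. It acquires a splitting as in Definition 2.1 over a faithfully flat $A'$-algebra $A''$ [Lur19, §§2.5, 2.7]. The localization of $A''$ is a chart, so $A''\otimes_AP\otimes K(s)=0$. Faithful flatness gives $A'\otimes_AP\otimes K(s)=0$, so $P$ is $K(s)$-acyclic.

The $\ell$-completion of $A$ is complex orientable, and its formal group has height at most $n_\ell$. Hence it is $E(n_\ell)$-local, and so is its module $P/\ell$. Being acyclic for all $K(s)$, this module vanishes. Thus $P$ is rational and rationally trivial, so $P=0$. ∎

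### 2.2 Tempered group algebras

By (T1), the assignment $h(Z)=\hom_A(A_{\mathbf G}^Z,A)$ is a symmetric monoidal functor $(\mathcal S_p,\times)\to\mathrm{Mod}_A$. Its colimit preserving extension $h_!$ to presheaves on $\mathcal S_p$ is symmetric monoidal for the cartesian product.

**Definition 2.3.** For a space $Y$, let $A_{\mathbf G}[Y]$ be the value of $h_!$ on the presheaf $\mathrm{Map}(-,Y)$. For a connective spectrum $N$, we call the commutative $A$-algebra $A_{\mathbf G}[N]$ its *tempered group algebra*.

For $Y\in\mathcal S_p$, this is the dual of $A_{\mathbf G}^Y$, by the Yoneda lemma. We use this definition only for $p$-primary $Y$.

**Proposition 2.4.** *For a commutative $A$-algebra $S$, algebra maps $A_{\mathbf G}[N]\to S$ are naturally identified with maps of connective spectra*
$$N^Z\longrightarrow(S_{\mathbf G}^Z)^\times$$
*natural in $Z\in\mathcal S_p$.*

*Proof.* The right adjoint of $h_!$ sends $P$ to the presheaf
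$$Z\longmapsto\mathrm{Map}_A(h(Z),P)\simeq\Omega^\infty(A_{\mathbf G}^Z\otimes_AP).$$
The adjunction passes to commutative algebras. For $P=S$, the induced monoid structure is convolution along the diagonal of $Z$, which is the multiplication of $S_{\mathbf G}^Z$. A map from a grouplike monoid factors uniquely through the units. ∎

Call a space *$p$-torsion* if it is a filtered colimit of uniformly truncated objects of $\mathcal S_p$. A bounded connective spectrum with $p$-power torsion homotopy groups is an example [BCSY, Proposition 6.53 and Lemma 6.57].

**Proposition 2.5.** *Let $B$ be a chart of height $t$. On $p$-torsion spaces, there are natural symmetric monoidal isomorphisms*
$$B\widehat\otimes A_{\mathbf G}[Y]\simeq B[LY]\simeq B[\tau_{\le t}LY],\qquad LY=\mathrm{Map}(T^d,Y).$$

*Proof.* For $Y\in\mathcal S_p$, dualize (T3) and apply (C1). The isomorphism in (T3) is symmetric monoidal, since both sides take products of spaces to coproducts of commutative algebras.

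For general $Y$, left Kan extension gives a natural symmetric monoidal map $B\widehat\otimes A_{\mathbf G}[Y]\to B[LY]$. Every $Z\in\mathcal S_p$ has finite skeleta, so $\mathrm{Map}(Z,-)$ commutes with filtered colimits of uniformly truncated spaces. All three functors in the statement therefore commute with such colimits. ∎

## 3 The Fourier Transform

We now construct the transform, compute it on charts, and determine when it is invertible. Throughout, we put $J=I^{(n)}\mathfrak R$. This is a $p$-torsion space.

### 3.1 Pre-orientations

**Definition 3.1.** An *$\mathfrak R$-pre-orientation* of a commutative $A$-algebra $S$ is an algebra map $\omega\colon A_{\mathbf G}[J]\to S$. Equivalently, it is a natural map $\omega_Z\colon J^Z\to(S_{\mathbf G}^Z)^\times$.

Let $M$ be a connective $\pi$-finite $\mathfrak R$-module and let $X=I^{(n)}M$. Since $X\simeq\mathrm{Map}_{\mathfrak R}(M,J)$, there is an evaluation pairing $\mathrm{ev}\colon M\times X\to J$. Its adjoint is a map of spectra $M\to J^X$, natural in $M$.

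**Definition 3.2.** The *Fourier transform* $\mathfrak F_\omega\colon S_{\mathbf G}[M]\to S_{\mathbf G}^X$ is the algebra map corresponding, under Proposition 2.4, to
$$M^Z\longrightarrow J^{X\times Z}\xrightarrow{\ \omega\ }(S_{\mathbf G}^{X\times Z})^\times\simeq\big((S_{\mathbf G}^X)_{\mathbf G}^Z\big)^\times.$$
The last identification is (T1). We call $\omega$ an *orientation* if $\mathfrak F_\omega$ is an isomorphism for every $M$.

**Lemma 3.3.** *As a map of $S$-modules, $\mathfrak F_\omega$ is adjoint to the pairing*
$$S_{\mathbf G}[M]\otimes_SS_{\mathbf G}[X]\simeq S_{\mathbf G}[M\times X]\xrightarrow{\ \mathrm{ev}\ }S_{\mathbf G}[J]\xrightarrow{\ \omega\ }S.$$
*In particular, it is compatible with extension of scalars.*

*Proof.* By the Yoneda lemma, the underlying map is the image of $\mathrm{id}_M\in M^M$ under the composite in Definition 3.2. This image is $\omega_{X\times M}(\mathrm{ev})$, which is the displayed pairing. ∎

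### 3.2 Duality on the torus

Let $T=T^d$, and let $[T]\colon\mathbb S^d\to\Sigma^\infty_+T$ be the fundamental class of a translation invariant framing. The functor $L=(-)^T$ on connective spectra is lax symmetric monoidal, so $\mathfrak R'=L\mathfrak R$ is a connective commutative ring spectrum. The map $\pi_0\mathfrak R'=\mathfrak R^0(T)\to\pi_0\mathfrak R$ is surjective with nilpotent kernel. Hence $\mathfrak R'$ is local with residue field $\mathbb F_p$. If $\mathfrak R$ is discrete, then $\mathfrak R'=\mathfrak R$.

**Lemma 3.4.** *For $m\ge d$, there is an $\mathfrak R'$-linear map*
$$\sigma\colon LI^{(m)}\mathfrak R\longrightarrow I^{(m-d)}\mathfrak R',$$
*natural in $\mathfrak R$, with the following property. For every connective $\mathfrak R$-module $M$, the map*
$$LI^{(m)}M\longrightarrow I^{(m-d)}LM$$
*adjoint to the pairing $\sigma\circ L(\mathrm{ev})$ is an $(m-d)$-truncation. In particular, $\sigma$ is an $(m-d)$-truncation.*

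*Proof.* An $\mathfrak R'$-linear map from a connective module to $I^{(m-d)}\mathfrak R'$ is the same as a map of spectra to $\Sigma^{m-d}I$. Let $\sigma$ correspond to
$$LI^{(m)}\mathfrak R\longrightarrow\hom(T_+,\Sigma^mI)\xrightarrow{\ [T]\ }\Sigma^{m-d}I.$$
The map in the statement is then the connective cover of the composite
$$\hom(T_+\otimes M,\Sigma^mI)\longrightarrow\hom\big(\hom(T_+,M),\Sigma^{m-d}I\big)\longrightarrow\hom(LM,\Sigma^{m-d}I).$$
The first map is dual to cap product with $[T]$, so it is an isomorphism by Atiyah duality. On $\pi_i$, the second map is dual to $\pi_{m-d-i}LM\to\pi_{m-d-i}\hom(T_+,M)$. This is an isomorphism for $i\le m-d$. Finally, the target is $(m-d)$-truncated. The last assertion is the case $M=\mathfrak R$. ∎

Let $B$ be a chart of height $t$. Proposition 2.5 and Lemma 3.4 give an isomorphism of commutative algebras, natural in $\mathfrak R$,
$$B\widehat\otimes A_{\mathbf G}[J]\simeq B[I^{(t)}\mathfrak R'].\tag{$*$}$$
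Thus an $\mathfrak R$-pre-orientation $\omega$ of $A$ determines an $\mathfrak R'$-pre-orientation $\omega_B$ of $\mathcal C_B$ of height $t$, in the sense of [BCSY].

**Proposition 3.5.** *As a map of $B$-modules, the base change of $\mathfrak F_\omega$ at $M$ is isomorphic to the height $t$ Fourier transform of $\omega_B$ at $M'=\tau_{\le t}LM$.*

*Proof.* By Lemma 3.3 and Proposition 2.5, the base change is adjoint to
$$B[LM\times LX]\xrightarrow{\ L(\mathrm{ev})\ }B[LJ]\longrightarrow B.$$
We may replace each space by its $t$-truncation. By Lemma 3.4, this turns $L(\mathrm{ev})$ into the evaluation pairing $M'\times I^{(t)}M'\to I^{(t)}\mathfrak R'$. The result is the pairing that defines the transform of $\omega_B$ [BCSY, §3.2]. ∎

### 3.3 Cyclotomic extensions

#### Primitive roots

**Proposition 3.6.** *The algebra $A_{\mathbf G}[\Sigma^n\mathbb Z/p^r]$ is finite étale over $A$, of degree $p^r$.*

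*Proof.* By (T2), it is projective of rank $p^r$. Working Zariski locally on $\pi_0A$, we may assume that it is free. Let $\delta\in\pi_0A$ be the discriminant of its $\pi_0$.

On an oriented chart $B$, the algebra becomes $B[\Sigma^t\mathbb Z/p^r]$, by $(*)$. The height $t$ Fourier transform identifies this with a product of $p^r$ copies of $B$. Hence $\delta$ is a unit in $\pi_0B$. By Lemma 2.2, the cofiber $A/\delta$ vanishes, so $\delta$ is a unit. ∎

The trivial augmentation therefore splits off a factor:
$$A_{\mathbf G}[\Sigma^n\mathbb F_p]\simeq A\times A[\omega_p].$$
The residue map $\mathfrak R\to\mathbb F_p$ induces a map $\Sigma^n\mathbb F_p\to J$.

**Definition 3.7.** The *tempered $\mathfrak R$-cyclotomic extension* is
$$A[\omega_{\mathfrak R}]=A_{\mathbf G}[J]\otimes_{A_{\mathbf G}[\Sigma^n\mathbb F_p]}A[\omega_p].$$
It is a direct factor of $A_{\mathbf G}[J]$. A pre-orientation is *primitive* if it factors through $A[\omega_{\mathfrak R}]$.

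We write $B[\omega^{(t)}_{\mathfrak R'}]$ for the cyclotomic extension of [BCSY, §4.2]. It classifies $\mathfrak R'$-orientations of height $t$ in $\mathcal C_B$.

**Theorem 3.8.** *For a chart $B$ of height $t$, the isomorphism $(*)$ induces*
$$B\widehat\otimes A[\omega_{\mathfrak R}]\simeq B[\omega^{(t)}_{\mathfrak R'}].$$

*Proof.* First let $\mathfrak R=\mathbb F_p$. The isomorphism $(*)$ preserves the trivial augmentation. It therefore identifies $B\widehat\otimes A[\omega_p]$ with the complement of the trivial factor in $B[\Sigma^t\mathbb F_p]$. This complement is the $p$-th cyclotomic extension of height $t$ of [CSY24]. By (C2) and [BCSY, Corollary 6.7], it classifies $\mathbb F_p$-orientations.

In general, $\mathfrak R'$ is local with residue field $\mathbb F_p$. Hence [BCSY, Proposition 4.41] gives
$$B[\omega^{(t)}_{\mathfrak R'}]\simeq B[I^{(t)}\mathfrak R']\otimes_{B[\Sigma^t\mathbb F_p]}B[\omega^{(t)}_{\mathbb F_p}].$$
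By the naturality of $(*)$ in $\mathfrak R$, the right side is the base change of $A[\omega_{\mathfrak R}]$. ∎

#### Orientations

**Theorem 3.9.**

1. *A pre-orientation is an orientation if and only if it is primitive.*
2. *The $A$-algebra $A[\omega_{\mathfrak R}]$ is faithful.*
3. *The $A$-algebra $A[\omega_{\mathbb Z/p^r}]$ is finite étale and $(\mathbb Z/p^r)^\times$-Galois.*

*Proof.* (1) Replacing $A$ by $S$, we may assume that $\omega$ is a pre-orientation of $A$.

Suppose that $\omega$ is primitive. By Theorem 3.8, $\omega_B$ is an orientation for every chart $B$. By Proposition 3.5, the cofiber of $\mathfrak F_\omega$ vanishes on every chart. It is therefore zero, by Lemma 2.2.

Conversely, suppose that $\omega$ is an orientation. Let $A_0$ be the base change along $\omega$ of the trivial factor of $A_{\mathbf G}[\Sigma^n\mathbb F_p]$. For $M=\mathbb F_p$, the evaluation pairing factors through $\Sigma^n\mathbb F_p\to J$. By Lemma 3.3, the transform at $M$ over $A_0$ factors through the module $A_0$. Since it is an isomorphism whose source is free of rank $p$, we get $A_0=0$. Thus $\omega$ is primitive.

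(2) Let $B$ be a chart. By (C2) and [BCSY, Propositions 6.20 and 4.24], the algebra $B[\omega^{(t)}_{\mathfrak R'}]$ is faithful in $\mathcal C_B$. Suppose that $A[\omega_{\mathfrak R}]\otimes_AP=0$. Theorem 3.8 then gives $B\widehat\otimes P=0$ for every $B$, so $P=0$.

(3) The algebra $S=A[\omega_{\mathbb Z/p^r}]$ is finite étale by Proposition 3.6, and faithful by (2). Let $\omega$ be its tautological orientation. At $M=\Sigma^n\mathbb Z/p^r$, the transform is an isomorphism
$$S_{\mathbf G}[\Sigma^n\mathbb Z/p^r]\simeq\prod_{j\in\mathbb Z/p^r}S.$$
Its $j$-th coordinate is $\omega$ precomposed with multiplication by $j$. This is primitive when $j$ is a unit, and is trivial on $\Sigma^n\mathbb F_p$ otherwise. Hence $S\otimes_AS\simeq\prod_{j\in(\mathbb Z/p^r)^\times}S$, which is the Galois condition. ∎

Taking $\mathfrak R=\mathbb S_{(p)}$ and $\mathfrak R=\mathbb Z/p^r$ proves Theorem A.

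#### Fundamental classes

Call an element of $\mathfrak R_n(T^n)$ a *fundamental class* if its image in $H_n(T^n;\mathbb F_p)$ is nonzero.

**Corollary 3.10.** *Let $\mathfrak R$ be $\pi$-finite, and let $B$ be an oriented chart of height $0$. Then $B\otimes_AA[\omega_{\mathfrak R}]$ is the algebra of $B$-valued functions on the set of fundamental classes in $\mathfrak R_n(T^n)$.*

*Proof.* The group $\pi_0LJ$ is Pontryagin dual to $\mathfrak R_n(T^n)$. By Proposition 2.5 and the discrete Fourier transform, $B\otimes_AA_{\mathbf G}[J]$ is the algebra of functions on $\mathfrak R_n(T^n)$. This identification is natural for $\mathfrak R\to\mathbb F_p$. For $\mathfrak R=\mathbb F_p$, the trivial augmentation is evaluation at $0$. ∎

**Example 3.11.** Let $A=E_n$, with its Quillen $p$-divisible group. Then $A$ is itself a chart of height $n$. By Theorem 3.8, the $K(n)$-localization of $A[\omega_{\mathfrak R}]$ is the cyclotomic extension of [BCSY]. For $\pi$-finite $\mathfrak R$, the module $A[\omega_{\mathfrak R}]$ is perfect, so no localization is needed. Theorem 3.8 then computes all its transchromatic characters. In particular, its rational rank is the order of the unit group $\mathfrak R^0(T^n)^\times$.

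## 4 Categorification

In this section, we fix a $\mathbb Z/p^r$-orientation $\omega$ of $A$. We construct a multiplicative line bundle on $B^{n+1}(\mathbb Z/p^r)$ and use it as the kernel of a categorical transform.

### 4.1 Tempered local systems

#### Recollections

For a $\pi$-finite space $X$, write $\mathcal D(X)=\mathrm{LocSys}_{\mathbf G}(X)$. For $Z\to X$ and $\mathcal E\in\mathcal D(X)$, put $\Gamma(Z,\mathcal E)=\hom(\mathbb 1,\mathcal E|_Z)$.

- **(L1)** Each $\mathcal D(X)$ is stable and presentably symmetric monoidal, the pullback functors are symmetric monoidal, and $\mathcal D(\mathrm{pt})=\mathrm{Mod}_A$. We have $\Gamma(X,\mathbb 1)=A_{\mathbf G}^X$. The functors $\Gamma(Z,-)$, for $Z$ a $\pi$-finite space over $X$, are jointly conservative [Lur19, §5].
- **(L2)** For a map $f$ of $\pi$-finite spaces, $f^*$ has a left adjoint $f_!$ and a right adjoint $f_*$. Both satisfy base change and the projection formula, and $f_!\simeq f_*$ [Lur19, §§7.1–7.3].

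In particular, $\Gamma(Z,f_*\mathbb 1)=A_{\mathbf G}^{Y\times_XZ}$ for $f\colon Y\to X$. For $Y\in\mathcal S_p$, the $!$-pushforward of the unit to a point is $A_{\mathbf G}[Y]$.

By (L2), the functors $f^*$ and $f_!$ form a lax symmetric monoidal functor on spans of $\pi$-finite spaces [HM, §3.3]. Hence a $\pi$-finite connective spectrum $M$ gives a convolution product on $\mathcal D(M)$. More generally, $\mathcal D(M\times X)$ has a product which is convolution in $M$ and pointwise in $X$.

#### Concentration

Restriction to a point is far from conservative on tempered local systems. We isolate a class of objects on which it is.

Let $x_0\colon\mathrm{pt}\to X$ be a base point. For $Z\to X$, let $Z_\bullet$ be the Čech nerve of $Z\times_X\mathrm{pt}\to Z$. For a chart $B$, put
$$\Gamma'_B(Z,\mathcal E)=\mathrm{fib}\Big(B\widehat\otimes\Gamma(Z,\mathcal E)\longrightarrow\mathrm{Tot}\,B\widehat\otimes\Gamma(Z_\bullet,\mathcal E)\Big).$$

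**Definition 4.1.** An object $\mathcal E\in\mathcal D(X)$ is *concentrated* if $\Gamma'_B(Z,\mathcal E)=0$ for all charts $B$ and all $\pi$-finite $Z\to X$.

Concentrated objects form a thick subcategory.

**Lemma 4.2.**

1. *A map between concentrated objects is an isomorphism if it is one after applying $x_0^*$.*
2. *For $f\colon Y\to X$, the object $\Gamma'_B(Z,f_*\mathbb 1)$ is the direct factor $B^{W}$ of $B^{L(Y\times_XZ)}$. Here $W$ is the union of the components that do not map to the base component of $LX$.*

*Proof.* (1) Let $\mathcal E$ be the cofiber. Each $Z_k\to X$ factors through $x_0$, so $\Gamma(Z_k,\mathcal E)=0$. Since $\mathcal E$ is concentrated, $B\widehat\otimes\Gamma(Z,\mathcal E)=0$ for all $B$ and $Z$. Now apply Lemma 2.2 and (L1).

(2) The functor $L$ preserves finite limits. By (T3), the totalization is therefore the $B$-cohomology of the realization of the Čech nerve of
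$$L(Y\times_XZ)\times_{LX}\mathrm{pt}\longrightarrow L(Y\times_XZ).$$
This realization is the image of the map, which is the complement of $W$. ∎

### 4.2 The kernel

Put $K=\Sigma^{n+1}\mathbb Z/p^r$ and $N=\Omega K=\Sigma^n\mathbb Z/p^r$. Let $e\colon\mathrm{pt}\to K$ be the base point, and write $m$ for addition in any connective spectrum. For every chart,
$$\pi_0LK=H^{n+1}(T^d;\mathbb Z/p^r)=0.$$
By Lemma 4.2(2), all objects $f_*\mathbb 1$ on $K$ and on $K\times K$ are thus concentrated. This is where we use that the ring $\mathbb Z/p^r$ is discrete.

The augmentation $\omega\colon A_{\mathbf G}[N]\to A$ is an element $\epsilon\in\pi_0A_{\mathbf G}^N$ with $m^*\epsilon=\epsilon\otimes\epsilon$. By Proposition 3.6, it is also the projection onto the factor defined by an idempotent $\iota\in\pi_0A_{\mathbf G}[N]$. We view $\iota$ as a functional on $A_{\mathbf G}^N=e^*e_*\mathbb 1$. By adjunction, it defines an endomorphism of $e_*\mathbb 1$.

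Let $Y\to K$ be a map with fiber $\widetilde Y$. On sections over $Y$, this endomorphism is
$$A_{\mathbf G}^{\widetilde Y}\xrightarrow{\ \mathrm{act}^*\ }A_{\mathbf G}^{\widetilde Y}\otimes_AA_{\mathbf G}^N\xrightarrow{\ 1\otimes\iota\ }A_{\mathbf G}^{\widetilde Y},\tag{$**$}$$
where $\mathrm{act}$ is the action of $N$ on $\widetilde Y$. For $Y=\mathrm{pt}$, it is the projector $g\mapsto\iota(g)\epsilon$. An endomorphism of $e_*\mathbb 1$ is determined by its image under $e^*$, so ours is idempotent.

**Definition 4.3.** Let $\mathcal L\in\mathcal D(K)$ be the summand of $e_*\mathbb 1$ defined by $\iota$. Its fiber $e^*\mathcal L$ is free on the generator $\epsilon$.

**Proposition 4.4.** *We have $m^*\mathcal L\simeq\mathcal L\boxtimes\mathcal L$, and $\mathcal L$ is invertible.*

*Proof.* Consider the composite
$$m^*\mathcal L\longrightarrow m^*e_*\mathbb 1\longrightarrow(e\times e)_*\mathbb 1\simeq e_*\mathbb 1\boxtimes e_*\mathbb 1\longrightarrow\mathcal L\boxtimes\mathcal L.$$
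At the base point, the middle map is the comultiplication of $A_{\mathbf G}^N$. The composite thus sends $\epsilon$ to $\epsilon\otimes\epsilon$, so it is an isomorphism there. Its source and target are retracts of objects of the form $f_*\mathbb 1$, so they are concentrated. By Lemma 4.2(1), it is an isomorphism.

Restriction to the antidiagonal now gives $\mathcal L\otimes(-1)^*\mathcal L\simeq\mathbb 1$. ∎

### 4.3 The categorical transform

Let $M$ be a connective, $(n+1)$-truncated, $\pi$-finite $\mathbb Z/p^r$-module, and let $X=I^{(n+1)}M$. The roles of $M$ and $X$ are symmetric. Write $\pi_M$ and $\pi_X$ for the projections from $M\times X$, and $0$ for either base point. Using $\mathrm{ev}\colon M\times X\to K$, put
$$\mathcal P=\mathrm{ev}^*\mathcal L,\qquad \mathbf F(\mathcal E)=\pi_{X!}(\pi_M^*\mathcal E\otimes\mathcal P).$$

#### Orthogonality

**Proposition 4.5.** *There is an isomorphism $0_!\mathbb 1\simeq\pi_{X*}\mathcal P$ in $\mathcal D(X)$.*

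*Proof.* The generator $\epsilon$ trivializes $\mathcal P$ on $M\times\{0\}$. By adjunction and base change, this gives a map $\gamma\colon0_!\mathbb 1\to\pi_{X*}\mathcal P$. We check the hypotheses of Lemma 4.2(1).

*The map at the base point.* Base change identifies $0^*\gamma$ with a map $A_{\mathbf G}[\Omega X]\to A_{\mathbf G}^M$, that is, with an element of $\pi_0A_{\mathbf G}^{M\times\Omega X}$. This element is the ratio of the two trivializations of $\mathcal P$ over $M\times(\mathrm{pt}\times_X\mathrm{pt})$. It is pulled back from the corresponding ratio for $\mathcal L$ over $N=\mathrm{pt}\times_K\mathrm{pt}$.

In $\Gamma(N,e_*\mathbb 1)=A_{\mathbf G}^{N\times N}$, the two trivializations of $\mathcal L$ are $m^*\epsilon=\epsilon\otimes\epsilon$ and $1\otimes\epsilon$. Their ratio is $\epsilon$. Moreover, $\Omega X\simeq I^{(n)}M$, and the map $M\times\Omega X\to N$ is the evaluation pairing, up to sign. By Lemma 3.3, $0^*\gamma$ is the transpose of $\mathfrak F_\omega$ at $M$, up to an automorphism. It is therefore an isomorphism.

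*Concentration.* The object $0_!\mathbb 1\simeq0_*\mathbb 1$ is concentrated by Lemma 4.2(2). It remains to treat $\pi_{X*}\mathcal P$. This is the summand of $f_*\mathbb 1$ defined by $\iota$, where $f$ is the projection from the fiber of $\mathrm{ev}$ to $X$.

Fix a chart $B$ of height $t$ and a map $Z\to X$. The image of $\iota$ in $\pi_0B[LN]$ defines, by the same recipe as in Definition 4.3, a summand $\mathcal L_B$ of the ordinary local system $(Le)_*B$ on $LK$. This summand has rank one, and its monodromy is $\omega_B$, up to inversion.

Let $U\subseteq LZ$ be the union of the components that do not map to the base component of $LX$. By Lemma 4.2(2), formula $(**)$ and the naturality of (T3), the homotopy groups of $\Gamma'_B(Z,\pi_{X*}\mathcal P)$ are those of
$$\Gamma\big(LM\times U;\ L(\mathrm{ev})^*\mathcal L_B\big).$$
A point $x\in LX$ defines a map of connective spectra $x\colon LM\to LK$. Taking the limit over $U$ last, it suffices to show that $\Gamma(LM;x^*\mathcal L_B)=0$ whenever $x$ is nonzero in $\pi_0LX$.

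Put $P=\pi_{t+1}LM$. Apply Lemma 3.4 with $m=n+1$. It shows that $\pi_{t+1}LK=\mathbb Z/p^r$, and that $x\mapsto\pi_{t+1}(x)$ is an isomorphism $\pi_0LX\cong P^*$.

Let $V=\tau_{\ge t+1}LM$. Local systems on $V$ with values in $\mathcal C_B$ are modules over
$$B[\Omega V]\simeq B[\Sigma^tP]\simeq B^{P^*}.$$
Here we used (C1) and the height $t$ transform of the orientation $\omega_B$. The constant local system is supported at $0\in P^*$, while $x^*\mathcal L_B$ is supported at $\pm x\ne0$. Hence $\Gamma(V;x^*\mathcal L_B)=0$.

Every fiber of $LM\to\tau_{\le t}LM$ is a translate of $V$. The restriction of $x$ to such a fiber differs from $x|_V$ by a translation of $LK$. This translation is homotopic to the identity, because $LK$ is connected. The cohomology of every fiber therefore vanishes, and so does that of $LM$. ∎

#### Monoidality and inversion

**Proposition 4.6.** *The functor $\mathbf F\colon\mathcal D(M)_{\mathrm{conv}}\to\mathcal D(X)_{\mathrm{ptw}}$ is symmetric monoidal.*

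*Proof.* Let $\pi\colon K\times X\to X$ be the projection, and put $\Pi=\pi_!(\mathcal L\otimes-)$. By the projection formula, $\mathbf F$ is the composite
$$\mathcal D(M)\xrightarrow{\ \pi_M^*\ }\mathcal D(M\times X)\xrightarrow{\ (\mathrm{ev},\pi_X)_!\ }\mathcal D(K\times X)\xrightarrow{\ \Pi\ }\mathcal D(X).$$
The first functor is symmetric monoidal. So is the second, because $(\mathrm{ev},\pi_X)$ is a map of commutative monoids over $X$. It remains to treat $\Pi$.

The right adjoint of $\Pi$ is $\mathcal L^{-1}\boxtimes(-)$. It is fully faithful, since $A_{\mathbf G}[K]\simeq A$ by (T2). Thus $\Pi$ is a localization. Proposition 4.4 and (L2) give
$$\Pi(\mathcal E*\mathcal E')\simeq\Pi(\mathcal E)\otimes\Pi(\mathcal E'),$$
so the kernel of $\Pi$ is an ideal for convolution. Hence the target of $\Pi$ inherits a symmetric monoidal structure for which $\Pi$ is symmetric monoidal.

The functor $(e\times\mathrm{id})_!\colon\mathcal D(X)_{\mathrm{ptw}}\to\mathcal D(K\times X)$ is symmetric monoidal. Its composite with $\Pi$ is the identity, because $e^*\mathcal L\simeq A$. This identifies the inherited structure with the pointwise one. ∎

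**Theorem 4.7.** *The functor $\mathbf F$ is a symmetric monoidal equivalence.*

*Proof.* Let $\mathbf F'(\mathcal E)=\pi_{M!}(\pi_X^*\mathcal E\otimes\mathcal P)$. By (L2), the composite $\mathbf F'\mathbf F$ is the integral transform on $M\times M$ whose kernel is obtained by pushing forward $\mathcal P_{13}\otimes\mathcal P_{23}$ from $M\times M\times X$.

By Proposition 4.4 and the bilinearity of $\mathrm{ev}$, we have $\mathcal P_{13}\otimes\mathcal P_{23}\simeq(m\times\mathrm{id})^*\mathcal P$. The kernel is thus $m^*\pi_{M!}\mathcal P$.

Proposition 4.5, with $M$ and $X$ exchanged, gives $\pi_{M!}\mathcal P\simeq\pi_{M*}\mathcal P\simeq0_!\mathbb 1$. By base change, the kernel is the pushforward of the unit along the antidiagonal. Hence $\mathbf F'\mathbf F\simeq(-1)_!$. By symmetry, $\mathbf F\mathbf F'\simeq(-1)_!$ as well. Thus $\mathbf F$ is an equivalence, and it is symmetric monoidal by Proposition 4.6. ∎

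Taking sections in Proposition 4.5 allows one to exchange an extension for a twist.

**Corollary 4.8.** *Let $Z\to X$ be any map of $\pi$-finite spaces, with fiber $Y$. Then $A_{\mathbf G}^Y\simeq\Gamma(M\times Z,\mathcal P)$ as $A$-modules.*

**Example 4.9.** Let $n=2$, and let $G$ be a central extension of a finite group $Q$ by a finite abelian group $H$ killed by $p^r$. Take $X=\Sigma^2H$, $M=\Sigma H^*$ and $Z=BQ$. Then $A_{\mathbf G}^{BG}$ is the tempered cohomology of $B(H^*\times Q)$, twisted by the degree three class obtained by pairing with the extension class.

## 5 $K$-theory and Topological Modular Forms

Finally, we consider the multiplicative group over $KU$ and the universal oriented elliptic curve. Their torsion subgroups are oriented $\mathbf P$-divisible groups of heights $1$ and $2$ [Lur19, §§2.8–2.9].

By Proposition 3.6, the space of $\mathbb Z/p^r$-pre-orientations of $A$ is discrete. By Cartier duality, it is the set of characters of the finite flat group scheme
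$$\mathbf H_r=\mathrm{Spec}\,\pi_0A_{\mathbf G}^{B^n(\mathbb Z/p^r)}.$$

**Proposition 5.1.** *Let $A$ be $KU$, or the ring of functions on an affine scheme étale over the moduli stack of oriented elliptic curves. Then $A$ has a canonical $\mathbb Z_{(p)}$-orientation. In the second case, it is natural in $A$.*

*Proof.* For $KU$, we have $\mathbf H_r=\mu_{p^r}$. The inclusions $\mu_{p^r}\subset\mathbb G_m$ are compatible and primitive.

In the elliptic case, the ring $R=\pi_0A$ is smooth over $\mathbb Z$. The cup product induces a bilinear map $\mathbf G[p^r]\times\mathbf G[p^r]\to\mathbf H_r$. On a rational chart, (T3) identifies it with
$$H^1(T^2;\mathbb Z/p^r)\times H^1(T^2;\mathbb Z/p^r)\longrightarrow H^2(T^2;\mathbb Z/p^r),$$
which is the universal alternating map. By faithfully flat descent, the Weil pairing determines a unique character of $\mathbf H_r$ over $R\otimes\mathbb Q$. This character is primitive, because the Weil pairing is perfect.

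The scheme of primitive characters is finite étale over the normal ring $R$, so this section extends uniquely to $R$. Uniqueness gives naturality in $A$. Compatibility in $r$ can be checked rationally, where it is the identity $e_{p^{r+1}}(P,Q)^p=e_{p^r}(pP,pQ)$.

In both cases we conclude by Theorem 3.9(1). ∎

For a $\pi$-finite space $X$, the algebras $A_{\mathbf G}^X$ and their duals form quasi-coherent sheaves on the moduli stack, by (T1). We denote their global sections by $\mathrm{TMF}_{\mathbf G}^X$ and $\mathrm{TMF}_{\mathbf G}[X]$. These are dual $\mathrm{TMF}$-modules, by [MM]. Similarly, $KU_{\mathbf G}[X]$ now denotes the dual of $KU_{\mathbf G}^X$ for every $\pi$-finite $X$.

**Theorem 5.2.** *Let $(E,n)$ be $(KU,1)$ or $(\mathrm{TMF},2)$. There is a canonical isomorphism of commutative $E$-algebras*
$$E_{\mathbf G}[M]\xrightarrow{\ \sim\ }E_{\mathbf G}^{\,\Omega^{\infty-n}M^*},\qquad M^*=\hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z),$$
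*natural in the connective $\pi$-finite $\mathbb Z$-module $M$.*

*Proof.* The module $M$ is naturally the product of its $p$-primary parts. By (T1), both sides take this product to a tensor product, so we may treat one prime at a time. Proposition 5.1 gives the isomorphism over $KU$. It also gives compatible isomorphisms over the affine étale charts of the moduli stack, and we pass to global sections. ∎

## References

- **[BCSY]** T. Barthel, S. Carmeli, T. M. Schlank and L. Yanovski, *The chromatic Fourier transform*, Forum Math. Pi 12 (2024), e8. arXiv:2210.12822.
- **[BM]** S. Ben-Moshe, *Higher semiadditivity in transchromatic homotopy theory*, arXiv:2411.00968.
- **[CSY21]** S. Carmeli, T. M. Schlank and L. Yanovski, *Ambidexterity and height*, Adv. Math. 385 (2021).
- **[CSY24]** S. Carmeli, T. M. Schlank and L. Yanovski, *Chromatic cyclotomic extensions*, Geom. Topol. 28 (2024), 3511–3564.
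- **[FT]** D. Freed and C. Teleman, *Topological dualities in the Ising model*, Geom. Topol. 26 (2022).
- **[HKR]** M. Hopkins, N. Kuhn and D. Ravenel, *Generalized group characters and complex oriented cohomology theories*, J. Amer. Math. Soc. 13 (2000).
- **[HL]** M. Hopkins and J. Lurie, *Ambidexterity in $K(n)$-local stable homotopy theory*, preprint, 2013.
- **[HM]** C. Heyer and L. Mann, *6-functor formalisms and smooth representations*, arXiv:2410.13038.
- **[Lur09]** J. Lurie, *A survey of elliptic cohomology*, in Algebraic Topology, Abel Symposia 4, Springer, 2009.
- **[Lur19]** J. Lurie, *Elliptic cohomology III: Tempered cohomology*, preprint, 2019.
- **[MM]** A. Mathew and L. Meier, *Affineness and chromatic homotopy theory*, J. Topol. 8 (2015).
- **[Rag]** S. Ragimov, *Higher semiadditive character theory*, arXiv:2607.07431.
- **[Sta]** N. Stapleton, *Transchromatic generalized character maps*, Algebr. Geom. Topol. 13 (2013).
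- **[Tre]** D. Treumann, *Representations of finite groups on modules over K-theory*, with an appendix by A. Mathew, preprint, 2015.
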